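\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Toric generalized K\"ahler structures of arbitrary type}
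\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Wang classified the toric generalized K\"ahler structures of symplectic type. In this article we classify \emph{all} compact generalized K\"ahler manifolds with a maximal torus action. Nothing is assumed about the type, and the torus need not have a fixed point. The moment polytope is replaced by two simple polyhedra with mutually polar recession cones, and the symplectic potential by a convex function whose gradient carries the interior of one onto the interior of the other. When there is a fixed point, the data reduce to a product of two Delzant polytopes, a convex-concave function and two block-diagonal anti-symmetric matrices. When there is none, we obtain infinitely many simply connected non-K\"ahler examples, among them $\#d(S^2\times S^4)\#(d+1)(S^3\times S^3)$ for every $d\geq0$. We also disprove a conjecture of Wang on the positivity condition in his classification.
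\end{abstract}
\maketitle

\section{Introduction}
A generalized K\"ahler (GK) structure on a manifold $M^{2n}$ is a metric $g$ with two orthogonal complex structures $J_\pm$ whose torsion 3-forms are closed and opposite. This geometry was found by Gates, Hull and Ro\v cek \cite{GHR} and placed within generalized complex geometry by M.~Gualtieri \cite{Gu}. By the work of T.~Delzant \cite{Del}, V.~Guillemin \cite{Gui} and M.~Abreu \cite{Ab}, a compact toric K\"ahler manifold amounts to a polytope together with a convex function on it. One would like an equally complete description in GK geometry.

Such a description is known for structures \emph{of symplectic type}, those for which $J_++J_-$ is invertible. After L.~Boulanger \cite{Bou} and Y.~Wang \cite{W1} had treated a subclass, Wang proved in \cite[Thm.~6.4]{W2} that these structures on a compact toric symplectic manifold are classified by triples $(\tau,C,F)$, where $\tau$ is a symplectic potential and $C,F$ are constant anti-symmetric matrices. Apostolov, Streets and Ustinovskiy \cite{ASU1,ASU2} interpreted $C$ and $F$ through the Hitchin Poisson tensor and expressed the positivity condition face by face. Later work on solitons, flows and extremal structures \cite{ABSU,HZ,HS} is also set in the symplectic type. This leaves out many GK structures on toric varieties, and it leaves out $S^3\times S^1$ and $S^3\times S^3$ altogether.

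We remove both the hypothesis on the type and the need for a fixed point. Following H.~Ishida \cite{Ish}, an effective action of a compact torus $G$ on $M$ is called \emph{maximal} if $\dim G+\dim G_x=\dim M$ at some point $x$. Write $n=k+r$ and $\dim G=k+2r$. The toric case in the usual sense is $r=0$. Our main result (Thm.~\ref{main}) is that compact GK manifolds with a maximal $G$-action correspond bijectively, up to isomorphism, to the following data:
\begin{enumerate}
\item two simple polyhedra $P\subset V$ and $Q\subset V^*$ in dual $k$-dimensional spaces, whose recession cones are polar to each other;
\item two constant anti-symmetric maps $F_1$, $F_2$ annihilating the facet normals of $Q$ and of $P$ respectively;
\item a linear surjection from $V\oplus V^*\oplus\C^r\oplus\C^r$ to the Lie algebra of $G$, with isotropic kernel, satisfying a Delzant condition;
\item a convex function $u$ on the interior of $P$, with prescribed boundary behaviour, such that $U+\frac{\ii}{2}(F_1+UF_2U)$ is uniformly positive, where $U=\Hess u$ and $\ii=\sqrt{-1}$.
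\end{enumerate}
Every choice of (1)--(3) admits such a function $u$, and $\nabla u$ maps the interior of $P$ onto that of $Q$. The facets of $P$ give the divisors along which $J_+=J_-$ in the normal direction, and those of $Q$ the divisors along which $J_+=-J_-$. Wang's theorem is the case $r=0$, $Q=V^*$. Maximality cannot be weakened to the mere action of an $n$-torus, since $T^{2a}\times X$ has such an action for an arbitrary compact GK manifold $X^{2a}$.

For $r=0$ the answer is very close to Wang's (Thm.~\ref{fixed}). The polytope is a product $\Delta_1\times\Delta_2$, the matrices $C$ and $F$ are block-diagonal, and $\tau$ is convex in the first variable and concave in the second. Hence, on a toric variety which is not a product, every invariant GK structure is of symplectic type up to the sign of $J_-$. For $r>0$ the theorem yields GK structures on every closed simply connected 6-manifold that admits an effective $T^4$-action (Thm.~\ref{six}). The spin manifolds in this list were known to carry pluriclosed metrics \cite{GGP}. GK threefolds satisfying the Bismut--Hermite--Einstein equation are studied in \cite{Bri}; we impose no curvature condition.

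Several ingredients come from elsewhere. The convex-concave potential for commuting $J_\pm$ goes back to \cite{GHR} (see also \cite{AG}), and that of $S^3\times S^1$ to \cite{RSS}. That a GK structure is locally a Lagrangian submanifold is the theme of \cite{LRUZ,BGZ,AGJ}. The description of invariant sections through $\g\oplus\g^*$ is familiar from T-duality \cite{CG}. Our convexity argument uses Minty's parametrization of monotone graphs \cite{Min}, and we compactify polyhedra as in tropical geometry \cite{Rab}.

The plan is as follows. \S~\ref{back} recalls the background. In \S~\ref{loc} we encode an invariant GK structure on the free part by a single map $w$, and in \S~\ref{com} we determine when the structure extends over the remaining orbits. \S~\ref{polar} shows that $w$ is the graph of a gradient between two polyhedra and completes the classification. \S~\ref{fix} treats actions with a fixed point and Wang's conjecture, and \S~\ref{ex} gives examples without fixed points. An appendix lists the facts on polyhedra that we use.

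\section{GK structures and maximal torus actions}\label{back}
Let $\omega_\pm=gJ_\pm$. The GK condition is that $H:=-d^c_+\omega_+=d^c_-\omega_-$ be closed. We use Gualtieri's equivalent description \cite{Gu}. Let $E$ be an exact Courant algebroid with anchor $\pi$ and pairing $(X+\eta,Y+\eta')=\eta(Y)+\eta'(X)$. A GK structure is a pair of complex Dirac structures $L_1,L_2\subset E_\C$ such that
\[L_+=L_1\cap L_2,\qquad L_-=L_1\cap\bar L_2\]
have rank $n$ and $(e,\bar e)$ is positive-definite on $L_+$. Since $L_-$ is orthogonal to $L_+\oplus\bar L_+$, this form is then negative-definite on $L_-$. We have $L_1=L_+\oplus L_-$ and $L_2=L_+\oplus\bar L_-$. The anchor maps $L_\pm$ isomorphically onto $T^{0,1}_\pm$, and
\begin{equation}\label{metric}
(e,\bar e)=\pm2g(\pi e,\pi\bar e),\qquad e\in L_\pm .
\end{equation}
The algebroid $E$ is $TM\oplus T^*M$ with the $H$-twisted bracket. A primitive of $H$ identifies it with the untwisted one.

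From now on $M$ is compact and connected, and $G$ is a compact torus acting maximally and preserving $g$ and $J_\pm$. Let $\g$ be its Lie algebra and write $G=\g/2\pi\Lambda$. Put $k=2n-\dim G$ and $r=n-k$. We identify elements of $\g$ with the vector fields they generate. An isomorphism is a $G$-equivariant diffeomorphism preserving $g$ and $J_\pm$.

\begin{theorem}[\cite{Ish}]\label{ishida}
A compact connected complex manifold with a maximal holomorphic action of $G$ is equivariantly biholomorphic to $X_\Sigma/\exp\mathfrak h$. Here $X_\Sigma$ is the toric variety of a nonsingular fan $\Sigma$ in $\g$, and $\mathfrak h\subset\g_\C$ is a complex subspace on which the real part is injective, such that $\Sigma$ projects bijectively onto a complete fan in $\g/\mathrm{Re}\,\mathfrak h$.
\end{theorem}

For $r=0$ we have $\mathfrak h=0$, and the manifold is a complete toric variety \cite{IK}. Applying the theorem to $J_+$ and to $J_-$, together with the slice theorem, gives the following.
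\begin{itemize}
\item[(T1)] Every orbit is the central orbit of an \emph{adapted chart} $\C^d\times T^{k+2r-d}\times\R^{k-d}$, on which $G\cong T^d\times T^{k+2r-d}$ acts in the standard way.
\item[(T2)] $\g\cdot x+J_\pm(\g\cdot x)=(T_xM)^{G_x}$ for every $x\in M$.
\item[(T3)] The set $\mathring M$ of free orbits is open and dense, and $\mathring M/G\cong\R^k$.
\end{itemize}
In an adapted chart we write $z_l=\sqrt{t_l}\,e^{\ii\theta_l}$ for the coordinates on $\C^d$ and $s$ for those on $\R^{k-d}$, and we put $\nu_l=\partial_{\theta_l}\in\Lambda$. Smooth invariant functions are smooth functions of $(t,s)$ \cite{Sch}. Smooth invariant vector fields are combinations, with such coefficients, of the $t_l\partial_{t_l}$, the $\partial_s$ and elements of $\g$. Thus $N=M/G$ is a compact manifold with corners, with interior $\mathring N=\mathring M/G$. We denote its facets, and also their preimages in $M$, by $D_l$. Along $D_l$ both $J_\pm$ commute with the circle generated by $\nu_l$, so they act on the $z_l$-plane by $\pm\ii$. We fix the sign of $\nu_l$ so that $J_\pm$ acts there by $\epsilon^\pm_l\ii$ with $\epsilon_l^+=1$.

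\begin{lemma}\label{prim}
$H$ has an invariant primitive on $\mathring M$ and on every adapted chart.
\end{lemma}
\begin{proof}
For $X,Y,Z\in\g$, the function $H(X,Y,Z)$ is constant because $H$ is closed and invariant. If $\dim G_x=k$, the orbit of $x$ is a $J_+$-complex submanifold by (T2). The pull-back of $\omega_+$ to this orbit is invariant, hence closed, so the pull-back of $H$ vanishes. Therefore $H$ pulls back to zero on every orbit. Each of the open sets in question deformation retracts onto an orbit, so $H$ is exact there, and we average a primitive.
\end{proof}

\section{Local theory}\label{loc}
\subsection{Invariant sections}
A \emph{double} of $\g$ is a real vector space $\D$ with a nondegenerate symmetric form $(\cdot,\cdot)$ and a surjection $\rho:\D\to\g$ whose kernel is Lagrangian, that is, equal to its own orthogonal. A \emph{splitting} is a Lagrangian complement of $\ker\rho$. It identifies $\D$ with $\g\oplus\g^*$.

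Let $\cO$ be a contractible $k$-manifold, and let $\theta$ be the angular coordinate on $G$. Given a splitting, we regard $X+\alpha\in\D$ as the section $X+\la\alpha,d\theta\ra$ of the untwisted Courant algebroid of $\cO\times G$. A change of splitting is a B-transform by an invariant 2-form on $G$. The invariant sections are the sums $\xi+v+\eta$ of a vector field, a $\D$-valued function and a 1-form on $\cO$, and
\begin{align}
(\xi+v+\eta,\xi'+v'+\eta')&=\eta(\xi')+\eta'(\xi)+(v,v'),\notag\\
[\xi+v+\eta,\xi'+v'+\eta']&=[\xi,\xi']+(v'_\xi-v_{\xi'})+\mathcal L_\xi\eta'-\iota_{\xi'}d\eta+(dv,v').\label{bracket}
\end{align}
A subscript $\xi$ denotes differentiation along $\xi$. Put $\cT=T\cO\otimes\C$. For $\zeta:\cO\to\D_\C$ and a complex 2-form $\beta$ on $\cO$, define
\begin{equation}\label{Phi}
\Phi_{\zeta,\beta}(\xi+v+\eta)=\xi+(v+\zeta_\xi)+\eta-(d\zeta,v)-\tfrac12(d\zeta,\zeta_\xi)+\iota_\xi\beta .
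\end{equation}
This map is orthogonal, and substitution gives
\begin{equation}\label{comp}
\begin{gathered}
\Phi_{\zeta,\beta}\,\Phi_{\zeta',\beta'}=\Phi_{\zeta+\zeta',\,\beta+\beta'+\gamma(\zeta,\zeta')},\\
\gamma(\zeta,\zeta')(\xi,\xi')=\tfrac12\big[(\zeta_\xi,\zeta'_{\xi'})-(\zeta_{\xi'},\zeta'_\xi)\big].
\end{gathered}
\end{equation}
If $\zeta$ is $\g$-valued, $\Phi_{\zeta,0}$ is induced by the diffeomorphism $\theta\mapsto\theta+\zeta$. If $\zeta$ is $\g^*$-valued, it is the B-transform by $\la d\zeta\wedge d\theta\ra$. Every closed invariant 2-form on $\cO\times G$ is the sum of such a form, a closed form on $\cO$ and an invariant form on $G$. So the real maps $\Phi_{\zeta,\beta}$ with $d\beta=0$, together with the changes of splitting, account for all changes of trivialization and all closed invariant B-transforms. They preserve the bracket. This is a polynomial identity in $(\zeta,\beta)$, so it persists for complex $\zeta$ and closed complex $\beta$.

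Finally, if $A\subset\D_\C$ is Lagrangian, then $\cT\oplus A$ is a Dirac structure, and it is preserved by $\Phi_{\zeta,0}$ whenever $\zeta$ is $A$-valued.

\subsection{A normal form}
\begin{definition}
A \emph{linear model} is a double $(\D,\rho)$ with the following structure.
\begin{itemize}
\item An orthogonal decomposition $\D=\D_0\oplus W_+\oplus W_-$, where $W_\pm$ is $\pm$-definite of dimension $2r$ and carries an orthogonal complex structure, with $(0,1)$-space $\kk_\pm$.
\item A skew-adjoint involution $S=S_1+\ii S_2$ of $\D_0\otimes\C$, with $S_1,S_2$ real.
\end{itemize}
We require that $A\cap B=\kk_+$, where $A$ and $B$ are the Lagrangian subspaces
\[A=\kk_+\oplus\kk_-\oplus\ker(S-1),\qquad B=\kk_+\oplus\bar\kk_-\oplus\overline{\ker(S+1)} .\]
\end{definition}
The last requirement holds if $S_1$ is invertible, since $S+\bar S=2S_1$. Note that $A\cap\bar B=\kk_-$.

\begin{proposition}\label{normal}
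\textup{(a)} Given a linear model, a map $w:\cO\to\D_0$ and a closed real 2-form $\beta$, put
\begin{equation}\label{L}
L_1=\Phi_{\ii w,\ii\beta}(\cT\oplus A),\qquad L_2=\Phi_{\ii w,\ii\beta}(\cT\oplus B).
\end{equation}
This is a GK structure on $\cO\times G$ if and only if
\begin{gather}
(S_1w_\xi,w_{\xi'})=0,\qquad\beta(\xi,\xi')=(S_2w_\xi,w_{\xi'}),\label{lag}\\
h(\xi):=(w_\xi,w_{\bar\xi})+\ii(S_2w_\xi,w_{\bar\xi})>0\qquad(0\neq\xi\in\cT).\label{pos}
\end{gather}
In that case
\begin{equation}\label{Jpm}
\begin{aligned}
T^{0,1}_+&=\{\xi+\ii\rho(w_\xi):\xi\in\cT\}\oplus\rho(\kk_+),\\
T^{0,1}_-&=\{\xi-\ii\rho(Sw_\xi):\xi\in\cT\}\oplus\rho(\kk_-).
\end{aligned}
\end{equation}

\textup{(b)} Consider an invariant GK structure on $\cO\times G$ with $H$ exact, such that $\g+J_\pm\g$ spans every tangent space. It has the form \eqref{L} for a suitable trivialization and primitive of $H$. It determines the linear model and $dw$ up to isomorphism.
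\end{proposition}
The 2-form $\beta$ defined by \eqref{lag} is always closed, so we omit it from the data.
\begin{proof}
(a) Write $\Phi=\Phi_{\ii w,\ii\beta}$. Both $L_1$ and $L_2$ are Dirac structures, and $L_+=\Phi(\cT\oplus\kk_+)$ has rank $k+r=n$. Put $a=\ii(w+Sw)$ and $b=\ii(w-Sw)$, which take values in $A$ and $\bar B$ respectively. By \eqref{comp},
\[\bar\Phi^{-1}\Phi=\Phi_{2\ii w,2\ii\beta}=\Phi_{b,0}\,\Phi_{0,\kappa}\,\Phi_{a,0},\qquad\kappa(\xi,\xi')=2\ii\beta(\xi,\xi')-2(Sw_\xi,w_{\xi'}).\]
Therefore
\[L_-=\bar\Phi\,\Phi_{b,0}\big(\Phi_{0,\kappa}(\cT\oplus A)\cap(\cT\oplus\bar B)\big)=\bar\Phi\,\Phi_{b,0}(\ker\kappa\oplus\kk_-).\]
This has rank $n$ exactly when $\kappa=0$, which is \eqref{lag}. Since $b-\ii w=-\ii Sw$, we also get \eqref{Jpm}. For $e=\Phi(\xi+v)$ with $v\in\kk_+$, formula \eqref{Phi} gives
\begin{equation}\label{norm}
(e,\bar e)=2h(\xi)+(v,\bar v).
\end{equation}
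Hence $L_+$ is positive exactly when \eqref{pos} holds.

(b) Choose an invariant primitive of $H$. By hypothesis $L_\pm$, and hence $L_1$ and $L_2$, project onto $\cT$. An element $v+\eta$ in the kernel of one of these projections is determined by $v$, since it is orthogonal to lifts of all $\xi\in\cT$. Let $\kk_\pm$, $A$, $B\subset\D_\C$ be the spaces of these $v$ for $L_\pm$, $L_1$, $L_2$. All four bundles are involutive, so by \eqref{bracket} these subspaces are constant on $\cO$. They are isotropic, $\kk_\pm$ has dimension $r$, and $A,B$ have dimension $k+2r$, so they are Lagrangian. If $v+\eta\in L_1$ and $v+\eta'\in L_2$, pairing with $L_+$ gives $\eta=\eta'$. Thus $A\cap B=\kk_+$, and likewise $A\cap\bar B=\kk_-$.

The real subspaces $W_\pm$ underlying $\kk_\pm\oplus\bar\kk_\pm$ are $\pm$-definite and mutually orthogonal. Let $\D_0$ be the orthogonal complement of their sum. Then $A=\kk_+\oplus\kk_-\oplus A_0$ and $B=\kk_+\oplus\bar\kk_-\oplus B_0$, where $A_0$ and $\bar B_0$ are complementary Lagrangians in $\D_0\otimes\C$. Let $S$ be $1$ on $A_0$ and $-1$ on $\bar B_0$. This defines a linear model.

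The $\D$-component of a lift of $\xi$ to $L_\pm$ defines a 1-form with values in $\D_\C/\kk_\pm$. It is closed by \eqref{bracket}, and we write it as $d\zeta_\pm$. Subtracting two lifts of a real vector $\xi$ gives
\begin{equation}\label{AB}
d\zeta_+-d\zeta_-\in A,\qquad d\zeta_+-d\bar\zeta_-\in B .
\end{equation}
Represent $\zeta_+$ by a $\D_\C$-valued function $\zeta$ whose $W_+$-component is real. By \eqref{AB}, $d\zeta-d\bar\zeta$ takes values in $A+\bar B$, which is orthogonal to $\kk_-$. After adding a constant, $w=\mathrm{Im}\,\zeta$ therefore takes values in $\D_0$.

The bundle $\Phi_{\zeta,0}^{-1}L_+$ is isotropic, projects onto $\cT$ and has its $\D$-components in $\kk_+$. So $L_+=\Phi_{\zeta,\beta'}(\cT\oplus\kk_+)$ for a complex 2-form $\beta'$, which is closed by involutivity. The Dirac structures $\Phi_{\zeta,\beta'}^{-1}L_1$ and $\Phi_{\zeta,\beta'}^{-1}L_2$ contain $\cT$, so they are $\cT\oplus A$ and $\cT\oplus B$. By \eqref{comp}, $\Phi_{\zeta,\beta'}$ is a real transformation composed with some $\Phi_{\ii w,\ii\beta}$. This proves \eqref{L}.

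A different trivialization or primitive changes the splitting and applies a real transformation \eqref{Phi}. The latter leaves $\kk_\pm,A,B$ unchanged and adds a real function to $\zeta_\pm$. It therefore does not affect $dw$, which is the $\D_0$-component of $\mathrm{Im}\,d\zeta_+$.
\end{proof}

By (T2), (T3) and Lemma~\ref{prim}, part (b) applies to $\mathring M\cong\mathring N\times G$.

\section{Compactification}\label{com}
We now find the boundary behaviour of $w$. Call a linear model \emph{standard} if
\[\D_0=V\oplus V^*,\qquad(p+q,p+q)=2\la p,q\ra,\qquad S_1(p+q)=p-q,\]
and $S_2=F$, where $F(p+q)=F_1p+F_2q$ for anti-symmetric maps $F_1:V\to V^*$ and $F_2:V^*\to V$ with $F^2=0$. Any such $F$ does give an involution $S$. For $w=p+q$, the first equation of \eqref{lag} reads $\la dp\wedge dq\ra=0$.

Let $N$ be a compact connected $k$-manifold with corners, with embedded facets $D_l$ and defining functions $t_l\geq0$ for them. Let $h_N$ be the sum of a smooth metric on $N$ and $\sum_l dt_l^2/t_l$, regarded as a Hermitian form on $\mathring N$. Up to uniform equivalence it does not depend on the choices.

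\begin{definition}\label{adm}
Fix a standard model. A smooth map $w=p+q:\mathring N\to V\oplus V^*$ is \emph{admissible}, with \emph{normals} $v_l\in V\cup V^*$, if the following hold.
\begin{itemize}
\item[(A1)] $w-\frac12\sum_lv_l\log t_l$ extends smoothly to $N$, and $Fv_l=0$.
\item[(A2)] The normals of the facets through any one point are linearly independent and mutually orthogonal. The function $(w,v_l)$, which is then smooth near $D_l$, is constant on $D_l$.
\item[(A3)] $\la dp\wedge dq\ra=0$, and $h\geq\delta h_N$ for some $\delta>0$.
\end{itemize}
\end{definition}

\begin{proposition}\label{nec}
The linear model of a compact GK manifold with a maximal torus action is standard, and its map $w$ is admissible on $N=M/G$, with $\rho(v_l)=\nu_l$. We have $v_l\in V^*$ if $\epsilon_l^-=1$ and $v_l\in V$ if $\epsilon^-_l=-1$. If $H$ is exact, all the $v_l$ are mutually orthogonal.
\end{proposition}
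\begin{proof}
Work in an adapted chart, with a primitive of $H$ that is smooth on the whole chart. By Prop.~\ref{normal}(b), this gives a splitting $\D=\g\oplus\g^*$ of the double attached to $\mathring M$. Let $v_l\in\D$ be the vector corresponding to $\nu_l$, for $l\leq d$. These vectors are independent and mutually orthogonal. Below, ``smooth'' means smooth in $(t,s)$ up to the boundary.

Fix a sign $\pm$. For $X\in\g$, write $J_\pm X=\xi_X+Y_X$, where $\xi_X$ is a smooth vector field on $N$ tangent to the facets and $Y_X$ is a smooth $\g$-valued function. By (T2) the $\xi_X$ span the tangent space of every open face. The field $J_\pm\nu_l+2\epsilon_l^\pm t_l\partial_{t_l}$ vanishes along $D_l$, and its $z_l$-component vanishes there to second order. So all its coefficients are divisible by $t_l$. That is,
\[\xi_{\nu_l}=-2\epsilon^\pm_lt_l\,\xi_l,\qquad Y_{\nu_l}|_{D_l}=0,\]
where $\xi_l-\partial_{t_l}$ is smooth and tangent to all facets. The $\xi_l$, together with $k-d$ suitable fields $\xi_X$, form a frame of $TN$ near the centre of the chart.

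Let $\sigma_X$ be the smooth section of $L_\pm$ with anchor $X+\ii J_\pm X$. Its $\cT$-component is $\ii\xi_X$. Its $\D$-component is
\begin{equation}\label{dz}
\ii\,d\zeta_\pm(\xi_X)\equiv X+\ii Y_X+\alpha_X\pmod{\kk_\pm},\qquad\alpha_X(Y)=(\sigma_X,Y)\quad(Y\in\g),
\end{equation}
which is smooth. Since $\sigma_{\nu_l}$ vanishes along $D_l$, so does $\alpha_{\nu_l}$. Hence $d\zeta_\pm(\xi_l)-\frac{\ii}{2}\epsilon^\pm_lv_l/t_l$ is smooth. Evaluating on the frame, we find that
\begin{equation}\label{asym}
d\zeta_\pm-\frac{\ii}{2}\sum_{l\leq d}\epsilon_l^\pm v_l\,d\log t_l\quad\text{is smooth.}
\end{equation}

Evaluate \eqref{AB} on $t_l\partial_{t_l}$ and let $t_l\to0$. This gives $(1-\epsilon_l^-)v_l\in A$ and $(1+\epsilon_l^-)v_l\in B$. A real vector of $A$ or $B$ lies in $\D_0$. So $v_l\in\D_0$ and $Sv_l=-\epsilon_l^-v_l$, that is,
\[S_1v_l=-\epsilon^-_lv_l,\qquad S_2v_l=0 .\]
By \eqref{asym}, $w-\frac12\sum_{l\leq d}v_l\log t_l$ is smooth. In particular $v_l=2\lim_{t_l\to0} t_l\partial_{t_l}w$ depends only on the facet and not on the chart. By \eqref{dz}, the derivative of $(\zeta_+,v_l)$ along $\ii\xi_X$ is $(\sigma_X,\nu_l)$, which vanishes on $D_l$. So $(w,v_l)$ is constant on $D_l$.

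By \eqref{metric} and \eqref{norm}, $h(\xi)$ is the squared $g$-norm of a complex tangent vector of $M$ that projects to $\xi$. As $|dt_l|_g^2\leq Ct_l$ and $|ds|_g\leq C$, we obtain $h\geq\delta h_N$.

By maximality there is a chart with $d=k$. There the $v_l$ span a Lagrangian subspace of $\D_0$ on which $S_2$ vanishes. Being skew-adjoint, $S_2$ maps $\D_0$ into this subspace, so $S_2^2=0$. Now $S^2=1$ gives $S_1^2=1$ and $S_1S_2=-S_2S_1$. The eigenspaces of $S_1$ are complementary Lagrangians $V$ and $V^*$, which $S_2$ interchanges. So the model is standard and $w$ is admissible.

If $H$ is exact, one invariant primitive serves for all charts. They then give the same splitting, and all the $v_l$ lie in the Lagrangian subspace $\g\subset\D$.
\end{proof}

Conversely, suppose that vectors $\nu_l\in\Lambda$ are attached to the facets of $N$, and that those at any one point are part of a basis of $\Lambda$. Collapse in $N\times G$ the circle generated by $\nu_l$ over each $D_l$. As usual, the functions $z_l=\sqrt{t_l}e^{\ii\theta_l}$ give adapted charts on the quotient, which is a closed $G$-manifold $M(N,\nu)$.

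\begin{proposition}\label{suf}
Let $w$ be admissible on $N$, and suppose that the vectors $\nu_l=\rho(v_l)$ satisfy this lattice condition. Then the GK structure \eqref{L} on $\mathring N\times G$ extends smoothly to $M(N,\nu)$.
\end{proposition}
\begin{proof}
We work near the central orbit of an adapted chart. The vectors $v_1,\dots,v_d$ span an isotropic subspace meeting $\ker\rho$ trivially, so we may choose a splitting that contains them. This does not change $(g,J_\pm)$. Then $v_l=\partial_{\theta_l}$, and every $v\in\D$ orthogonal to $v_1,\dots,v_d$ is a smooth section of $TM\oplus T^*M$ on the chart. Write
\begin{equation}\label{w0}
w=w_0+f,\qquad w_0=\tfrac12\sum_{l\leq d}v_l\log t_l,\qquad(f,v_l)=c_l+t_l\varphi_l,
\end{equation}
with $f$ and $\varphi_l$ smooth and $c_l$ constant. Put $\Phi_0=\Phi_{\ii w_0,0}$. By \eqref{comp}, $\Phi_{\ii w,\ii\beta}=\Psi\Phi_0$, where $\Psi=\Phi_{\ii f,\,\ii\beta+\gamma(f,w_0)}$.

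\emph{The map $\Psi$ is a smooth automorphism of $(TM\oplus T^*M)_\C$.} The form $\beta$ is smooth because $Fv_l=0$, and $\gamma(f,w_0)=\frac14\sum d\varphi_l\wedge dt_l$ is smooth. Moreover, $\Phi_{\ii f,0}$ is the exponential of the skew endomorphism $\ii\sum_\mu df^\mu\wedge e_\mu$, where $f=\sum f^\mu e_\mu$ in a basis $e_\mu$ of $\D$. Take the basis to consist of $d\theta_1,\dots,d\theta_d$ and vectors orthogonal to $v_1,\dots,v_d$. The only terms that could be singular are $d(t_l\varphi_l)\wedge d\theta_l$. These are smooth, since $dt_l\wedge d\theta_l$ and $t_ld\theta_l$ are.

\emph{The bundle $L_+$ extends and stays positive.} We have $\Phi_0(z_l\partial_{t_l})=\partial_{\bar z_l}$, and $\Phi_0$ fixes the $\partial_s$ and $\kk_+$. So $\Phi_0(\cT\oplus\kk_+)$ is spanned by the $\partial_{\bar z_l}$, the $\partial_s$ and $\kk_+$. These remain independent on the central orbit, because $\kk_+$ meets $\D_0\otimes\C$ trivially. Hence $L_+$ extends to a smooth subbundle. By \eqref{norm} and (A3), the form $(e,\bar e)$ is uniformly positive in the image of this frame under $\Psi$. So it is positive on the extension.

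\emph{The bundle $L_1$ extends.} The normals $v_l\in V$ lie in $A$. The normals $v_l\in V^*$ lie in $\ker(S+1)$, so they define independent functionals on $A$. For each $v_l\in V^*$, choose $\hat v_l\in A$ with $(\hat v_l,v_{l'})=\delta_{ll'}$ for all $l'\leq d$. Then $A$ is the direct sum of the span of the $\hat v_l$, the span of the $v_l\in V$, and a subspace $A'$ which is orthogonal to $v_1,\dots,v_d$ and meets their span trivially. We compute
\[z_l\Phi_0(\hat v_l)=z_l\big(\hat v_l-\tfrac{\ii}{2}d\log t_l\big)=-\ii\,dz_l+z_l(\hat v_l-d\theta_l),\]
which is smooth. So $\Phi_0(\cT\oplus A)$ is spanned by these sections, by the $\partial_{z_l}$ with $v_l\in V$, by all the $\partial_{\bar z_l}$ and $\partial_s$, and by $A'$. They are independent on the central orbit. Hence $L_1$ extends to a smooth subbundle.

It follows that $L_-=L_1\cap\bar L_+^\perp$ extends smoothly. The extension is negative-definite, being orthogonal to $L_+\oplus\bar L_+$. So $g$ and $J_\pm$ extend smoothly, with $g$ positive-definite, and the GK equations hold by continuity.
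\end{proof}

\section{Polar pairs and the classification}\label{polar}
\subsection{Polar pairs}
Consider two polyhedra with nonempty interior,
\begin{align*}
P&=\{p\in V:\ell_j(p):=\la p,b_j\ra-c_j\geq0\text{ for all }j\},\\
Q&=\{q\in V^*:m_i(q):=\la a_i,q\ra-c_i'\geq0\text{ for all }i\}.
\end{align*}
Each has one inequality per facet, and possibly none. The normals $a_i\in V$ and $b_j\in V^*$ are part of the data. A polyhedron is \emph{simple} if the normals of the facets through any point are linearly independent. We write $\rec$ for the recession cone.

\begin{definition}
$(P,Q)$ is a \emph{polar pair} if both are simple and
\begin{equation}\label{polarity}
\rec P=-\cone(a_i),\qquad\text{or equivalently}\qquad\rec Q=-\cone(b_j).
\end{equation}
A \emph{face} of the pair is a pair of index sets $(I,I')$ such that the facets of $Q$ indexed by $I$ meet, the facets of $P$ indexed by $I'$ meet, and $\la a_i,b_j\ra=0$ for all $i\in I$, $j\in I'$.
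\end{definition}
By Fact I, \eqref{polarity} says that the two recession cones are polar to each other. In particular $\la a_i,b_j\ra\leq0$ for all $i,j$.

Let $\bar V$ be the disjoint union of the spaces $V/\spn(a_I)$, where $I$ runs over the sets of facets of $Q$ with a common point, including $I=\emptyset$. For each such $I$, write $p=\sum_{i\in I}p_ia_i+p'$ with $p'$ in a complement of $\spn(a_I)$. Then $t_i=e^{2p_i}$ and $p'$ form a chart $[0,\infty)^I\times\R^{k-|I|}$, covering the strata indexed by the subsets of $I$. These charts make $\bar V$ a manifold with corners, diffeomorphic to $Q$ by Fact III. Let $\bar P$ be the closure of $P$ in $\bar V$.

\begin{lemma}\label{Pbar}
For a polar pair, $\bar P$ is a compact manifold with corners and has a vertex. Its facets are $D_i=\{t_i=0\}$ and $D_j=\{\ell_j=0\}$. The facets indexed by $I$ and $I'$ meet exactly when $(I,I')$ is a face of the pair.
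\end{lemma}
\begin{proof}
Since $\la a_i,b_j\ra\leq0$, each $\ell_j$ extends continuously to $\bar V\to(-\infty,\infty]$. It is infinite on the stratum $I$ unless $b_j\perp a_I$, and it is smooth where it is finite. Take a point of the stratum $I$ at which all $\ell_j\geq0$, and let $p\in V$ represent it. For large $R$ the point $p-R\sum_Ia_i$ lies in $P$, and it converges to the given point as $R\to\infty$. So $\bar P=\{\ell_j\geq0\text{ for all }j\}$.

The functions $\ell_j$ that vanish at the given point also vanish at $p-R\sum_Ia_i$. Their differentials are therefore independent, because $P$ is simple. This gives the corner structure. It also shows that facets which meet are indexed by a face. Conversely, if $(I,I')$ is a face and $p$ lies on the facets $I'$ of $P$, the limit of $p-R\sum_Ia_i$ lies on all the facets indexed by $I$ and $I'$.

By Fact II, $P$ is a finite union of sets $P_0-\cone(a_I)$ with $P_0$ compact. Each is relatively compact in the chart $I$, so $\bar P$ is compact. If $I$ is maximal, $\bigcap_ID_i$ is a nonempty compact polyhedron in $V/\spn(a_I)$, and its vertices are vertices of $\bar P$.
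\end{proof}

\subsection{A convexity theorem}
Let $w=p+q$ be admissible on $N$. Denote its normals in $V$ by $a_i$, and those in $V^*$ by $b_j$. Let $c_j$ be the value of $\la p,b_j\ra$ on $D_j$, and $c_i'$ the value of $\la a_i,q\ra$ on $D_i$. These define polyhedra $P$ and $Q$.

\begin{proposition}\label{convex}
$(P,Q)$ is a polar pair. The maps $p:\mathring N\to\mathring P$ and $q:\mathring N\to\mathring Q$ are diffeomorphisms, and $q=\nabla u\circ p$ for a strictly convex function $u$ on $\mathring P$. Moreover, $p$ extends to a diffeomorphism $N\to\bar P$ that preserves the labels of the facets.
\end{proposition}
\begin{proof}
\emph{Step 1: monotonicity.} For real $\xi\neq0$ we have $2\la p_\xi,q_\xi\ra=h(\xi)>0$. So $p$ and $q$ are local diffeomorphisms. Identify $V^*$ with $V$ by a Euclidean metric. By (A1) and (A2), $w$ is proper, so $|dp|^2+|dq|^2$ is a complete metric on $\mathring N$. The map $y=p+q:\mathring N\to V$ satisfies $|dy|^2\geq|dp|^2+|dq|^2$. Hence it is a covering, and so a diffeomorphism. As $|p_\xi-q_\xi|<|y_\xi|$, the map $p-q$ is strictly distance-decreasing as a function of $y$. This means that
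\begin{equation}\label{mono}
\la p(x)-p(x'),q(x)-q(x')\ra>0\qquad(x\neq x').
\end{equation}
In particular $p$ and $q$ are injective.

\emph{Step 2: the images.} In \eqref{mono}, let $x'$ tend to a point of the open facet $D_j$. Then $p(x')$ tends to a point of $\{\ell_j=0\}$, while $q(x')=\frac12b_j\log t_j+O(1)$. Dividing by $-\log t_j$ gives $\ell_j(p(x))\geq0$. Since $p$ is open, it maps into $\mathring P$. Near a boundary point of $N$, either $p$ tends to infinity or some $\ell_j(p)$ tends to zero. So $p:\mathring N\to\mathring P$ is proper, and hence a diffeomorphism. The same holds for $q$. By (A3) the form $\la q,dp\ra$ is closed, which gives $u$.

By (A1), $\mathring P$ lies within bounded distance of $-\cone(a_i)$, so $\rec P\subset-\cone(a_i)$. Approaching the open facet $D_i$ and using $\ell_j(p)\geq0$ gives $\la a_i,b_j\ra\leq0$, that is, $-a_i\in\rec P$. This proves \eqref{polarity}.

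\emph{Step 3: the boundary.} Let $x\in N$ lie on exactly the facets indexed by $I$ and $I'$. With the notation \eqref{w0}, for real $\xi$,
\[\delta h_N(\xi)\leq h(\xi)=\sum_l\frac{dt_l(\xi)}{t_l}\,d(t_l\varphi_l)(\xi)+(f_\xi,f_\xi).\]
Taking $\xi=\sqrt{t_l}\,\partial_{t_l}$ shows that $\varphi_l(x)>0$. Taking $\xi$ in the $s$-directions shows that $(f_\xi,f_\xi)>0$ for nonzero $\xi$ tangent to the face at $x$. For such $\xi$ write $f_\xi=\dot p+\dot q$. Then $\la\dot p,\dot q\ra>0$, while $\la a_i,\dot q\ra=0$ for $i\in I$. So $\dot p\notin\spn(a_I)$. We have shown:
\begin{itemize}
\item[($*$)] Near $x$, the functions $e^{2p_i}$ ($i\in I$) and $\ell_j(p)$ ($j\in I'$) are defining functions of the corresponding facets, and $p$ modulo $\spn(a_I)$ is an immersion of the open face.
\end{itemize}

Apply this first on $N'=N\setminus\bigcup_iD_i$, where $I=\emptyset$. By ($*$), $p$ maps a neighbourhood of $x$ diffeomorphically onto a neighbourhood of $p(x)$ in $\{\ell_j\geq0,\ j\in I'\}$. Since $p(N')\subset P$, this is also a neighbourhood of $p(x)$ in $P$. If two points of $N'$ had the same image, two nearby interior points would too, contradicting Step 1. So $p:N'\to P$ is an injective local diffeomorphism. It is proper, hence onto. Consequently $P$ is simple, and its facets are exactly the sets $p(D_j\cap N')$, one for each $j$. The same holds for $Q$. Thus $(P,Q)$ is a polar pair.

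For general $x$, there are nearby points of $\bigcap_ID_i$ lying on no $D_j$. So the facets $I$ of $Q$ meet, and $\bar V$ has a chart $I$. By ($*$), $p$ extends to a local diffeomorphism $N\to\bar P$. It is injective by the same argument as before. It is onto because its image is compact and dense.
\end{proof}

\subsection{Constructing GK structures from polar pairs}
Let $(P,Q)$ be a polar pair, and let $F_1:V\to V^*$ and $F_2:V^*\to V$ be anti-symmetric, with
\begin{equation}\label{F}
F_1a_i=0,\qquad F_2b_j=0\qquad\text{for all }i,j.
\end{equation}
The annihilator of the $a_i$ lies in $\rec Q=-\cone(b_j)$, so $F_2F_1=0$. Similarly $F_1F_2=0$. Thus $F^2=0$ is automatic.

\begin{definition}
An \emph{$F$-potential} is a smooth function $u$ on $\mathring P$, with Hessian $U$, such that on $N=\bar P$:
\begin{itemize}
\item[(P1)] $\nabla u-\frac12\sum_jb_j\log t_j$ extends smoothly, and $m_i(\nabla u)$ vanishes on $D_i$;
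\item[(P2)] $U+\frac{\ii}{2}(F_1+UF_2U)\geq\delta h_N$ for some $\delta>0$.
\end{itemize}
\end{definition}
For $w=p+\nabla u$, the left side of (P2) is $h/2$. So these conditions say precisely that $w$ is admissible on $\bar P$, with normals $a_i,b_j$ and associated polyhedra $P,Q$.

\begin{proposition}\label{exist}
For every polar pair and every $F$ satisfying \eqref{F}, there is an $F$-potential $u_0$. A function $u$ satisfies \textup{(P1)} if and only if $u-u_0\in C^\infty(\bar P)$.
\end{proposition}
\begin{proof}
Fix a Euclidean metric on $V$ and a number $R>\max(\|F_1\|,\|F_2\|)$. Let $\chi$ be the Legendre transform of the function $\tau_R$ of Fact III. Then $\nabla\chi$ extends to a diffeomorphism $\bar V\to Q$. Its Hessian $U_R$ satisfies $0<U_R\leq R^{-1}$, and as a quadratic form it is the pull-back of $\frac12\sum dm_i^2/m_i+R|dq|^2$.

Let $\Pi$ be the orthogonal projection onto the annihilator of all the $a_i$. The map $p\mapsto\Pi p$ is smooth on $\bar V$. Choose a convex function $\psi$ on $(0,\infty)$ with $\psi'(t)=\frac12\log t$ near $0$ and $\psi'(t)=0$ for $t\geq1$. Put
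\[u_0=\chi+\tfrac R2|\Pi p|^2+\sum_j\psi(\ell_j),\qquad\text{so that}\qquad\nabla u_0=\nabla\chi+R\,\Pi p+\sum_j\psi'(\ell_j)\,b_j .\]
If $\la a_i,b_j\ra\neq0$, then $\psi'(\ell_j)$ vanishes near $D_i$. So $m_i(\nabla u_0)=m_i(\nabla\chi)$ near $D_i$, and (P1) holds.

The Hessian is $U=U_R+R\,\Pi+\sum\psi''(\ell_j)\,d\ell_j^2$, which dominates a positive multiple of $h_N$. Its last two terms take values in $\spn(b_j)$, so $UF_2U=U_RF_2U_R$. Also $F_1=\Pi F_1\Pi$. Hence
\[|\la(F_1+UF_2U)\xi,\bar\xi\ra|\leq R|\Pi\xi|^2+R|U_R\xi|^2\leq\la U\xi,\bar\xi\ra,\]
and (P2) follows.

Finally, in the chart $I$ we have $dp=\frac12\sum_Ia_i\,dt_i/t_i+dp'$. So $d(u-u_0)=\la dp,\nabla u-\nabla u_0\ra$ is smooth on $\bar P$ if and only if $\nabla u-\nabla u_0$ is smooth and its pairing with $a_i$ vanishes on $D_i$. This is (P1).
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a compact torus of dimension $k+2r$, and let $n=k+r$. Isomorphism classes of compact connected GK manifolds of dimension $2n$ with a maximal $G$-action are in bijection with equivalence classes of the following data:
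\begin{itemize}
\item[(D1)] a $k$-dimensional real vector space $V$ and a polar pair $P\subset V$, $Q\subset V^*$;
\item[(D2)] anti-symmetric maps $F_1,F_2$ satisfying \eqref{F};
\item[(D3)] a real linear surjection $\rho:V\oplus V^*\oplus\C^r\oplus\C^r\to\g$ whose kernel is isotropic for the form $2\la p,q\ra+|w_+|^2-|w_-|^2$, such that for every face $(I,I')$ the vectors $\rho(a_i)$, $\rho(b_j)$, with $i\in I$, $j\in I'$, are part of a basis of $\Lambda$;
\item[(D4)] an $F$-potential $u$.
\end{itemize}
The equivalence is generated by linear isomorphisms of $V$, the group $U(r)\times U(r)$, translations of $P$ and $Q$, and the addition of constants to $u$.

The orbit space is $\bar P$, and over $\mathring P$ the structure is given by \eqref{L} with $w=p+\nabla u$. Every choice of \textup{(D1)--(D3)} occurs. If some $\la a_i,b_j\ra$ is nonzero, then $[H]\neq0$.
\end{theorem}
Here a translation of $Q$ by $q_0$ adds $\la\cdot,q_0\ra$ to $u$.
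\begin{proof}
The data define a standard model and an admissible map on $\bar P$. By Lemma~\ref{Pbar} and Prop.~\ref{suf}, they define a compact GK manifold. The action on it is maximal because $\bar P$ has a vertex.

Next, any isomorphism between the free parts of two of our GK manifolds extends to the whole manifolds. Indeed, $M\setminus\mathring M$ is a finite union of submanifolds of codimension two, so $M$ is the metric completion of $\mathring M$. The isomorphism therefore extends to a distance-preserving bijection. This is smooth by the Myers--Steenrod theorem, and it preserves $J_\pm$ and the action by continuity. In particular, equivalent data give isomorphic manifolds.

Now let $M$ be a compact GK manifold with a maximal $G$-action. By Props.~\ref{normal} and \ref{nec}, its free part is given by a standard model and an admissible map. By Prop.~\ref{convex}, these come from data (D1)--(D4). The lattice condition holds by (T1), since $\rho(v_l)=\nu_l$. By the previous paragraph, $M$ is isomorphic to the manifold built from these data.

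By Prop.~\ref{normal}(b), the manifold determines the linear model up to isomorphism and $w$ up to translation. The model determines $V$, $F$ and $\rho$. The map $w$ determines the normals, the polyhedra and $\nabla u$. So isomorphic manifolds come from equivalent data. The last two assertions follow from Props.~\ref{exist} and \ref{nec}.
\end{proof}

\section{Toric GK structures with a fixed point}\label{fix}
Let $G=\mathbb T$ be an $n$-torus with Lie algebra $\tor$. An effective action of $\mathbb T$ on $M^{2n}$ is maximal exactly when it has a fixed point. For a Delzant polytope $\Delta$ with primitive defining functions $\ell_l$, let $\tau_\Delta=\frac12\sum\ell_l\log\ell_l$ be Guillemin's potential.

\begin{theorem}\label{fixed}
Compact connected GK manifolds of dimension $2n$, with an effective $\mathbb T$-action that has a fixed point, are classified by the following data:
\begin{itemize}
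\item a decomposition $\mathbb T=\mathbb T_1\times\mathbb T_2$ and a product $\Delta=\Delta_1\times\Delta_2$ of Delzant polytopes $\Delta_a\subset\tor_a^*$, up to translation;
\item anti-symmetric matrices $C=C_1\oplus C_2$ and $F=F_1\oplus F_2$, with $C_a,F_a\in\wedge^2\tor_a$;
\item a function $\tau(x_1,x_2)$ on $\mathring\Delta$, up to affine functions, such that $\tau-\tau_{\Delta_1}(x_1)+\tau_{\Delta_2}(x_2)$ is smooth on $\Delta$ and, for some $\delta>0$,
\begin{equation}\label{posfix}
\begin{pmatrix}\partial_1^2\tau+\frac{\ii}{2}F_1&0\\0&-\partial_2^2\tau+\frac{\ii}{2}F_2\end{pmatrix}\geq\delta\Hess\tau_\Delta .
\end{equation}
\end{itemize}
The structure on $\mathring\Delta\times\mathbb T$, with coordinates $(x,\vartheta)$, is as follows. Put $y=(\partial_1\tau,-\partial_2\tau)$ and
\[z^\pm=\vartheta-\ii y\pm(\tfrac12F-\ii C)x,\qquad\Omega=\la dx\wedge d\vartheta\ra .\]
Then $(z_1^+,z_2^+)$ are $J_+$-holomorphic, $(z_1^-,\overline{z_2^-})$ are $J_-$-holomorphic, and $g(X,X)=\Omega(X,J_+X)$. The structure is of symplectic type if and only if $\tor_2=0$.
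\end{theorem}
\begin{proof}
Here $r=0$, so $(M,J_+)$ is a smooth complete toric variety and $H^3(M,\R)=0$. By Prop.~\ref{nec} all the normals $v_l$ are mutually orthogonal. They span a Lagrangian subspace, which $\rho$ maps isomorphically onto $\tor$. This gives a canonical splitting $\D=\tor\oplus\tor^*$. Put $\tor_1=\spn(b_j)$ and $\tor_2=\spn(a_i)$. The normals at a vertex form a basis of $\Lambda$, so $\mathbb T=\mathbb T_1\times\mathbb T_2$.

The Lagrangians $V$ and $V^*$ meet $\tor$ in $\tor_2$ and $\tor_1$ respectively. Hence
\[V=\tor_2\oplus\{x_1+C_1x_1:x_1\in\tor_1^*\},\qquad V^*=\tor_1\oplus\{x_2+C_2x_2:x_2\in\tor_2^*\}\]
for unique $C_a\in\wedge^2\tor_a$. The map $F$ vanishes on $\tor$, takes values in $\tor$, and interchanges $V$ and $V^*$. So $F_a\in\wedge^2\tor_a$. By \eqref{polarity} and (D3), $P$ and $Q$ are the preimages of compact Delzant polytopes $\Delta_1\subset\tor_1^*$ and $\Delta_2\subset\tor_2^*$.

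Write $w=x+Cx+y$ with $x\in\tor^*$ and $y\in\tor$. Then
\[p=x_1+C_1x_1+y_2,\qquad q=x_2+C_2x_2+y_1 .\]
By (A1), $x$ is a smooth map $N\to\Delta$. By Prop.~\ref{convex} and Step 3 of its proof, $x$ pulls back the defining functions of $\Delta$ to defining functions of $N$. It is an immersion on each open face, because $(f_\xi,f_\xi)=0$ whenever $x_\xi=0$. So $x$ is a covering, and hence a diffeomorphism $N\to\Delta$.

Now $\la dp\wedge dq\ra=\la dx_1\wedge dy_1\ra-\la dx_2\wedge dy_2\ra$. Its vanishing means that $y=(\partial_1\tau,-\partial_2\tau)$ for a function $\tau$. Condition (A1) becomes the stated boundary condition on $\tau$. Also
\begin{equation}\label{hfix}
h(\xi)=\la\xi,y_{\bar\xi}\ra+\la\bar\xi,y_\xi\ra+\ii\la F\xi,\bar\xi\ra .
\end{equation}
The mixed derivatives of $\tau$ cancel here, and $h$ is twice the left side of \eqref{posfix}. Conversely, any data as in the statement define an admissible map on $N=\Delta$ by the same formulas. The classification now follows from Prop.~\ref{suf} and Thm.~\ref{main}.

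Put $\vartheta=\theta-\frac12Fx$. By \eqref{Jpm}, the functions $\theta-\ii(y+Cx)$ are $J_+$-holomorphic, and the functions $\theta+\ii\rho(p-q)-Fx$ are $J_-$-holomorphic. These are the stated coordinates. For $X=\xi+\ii\rho(w_\xi)\in T^{0,1}_+$, one checks that $\ii\Omega(X,\bar X)$ equals \eqref{hfix}. By \eqref{metric} and \eqref{norm} this is $g(X,\bar X)$, which gives the formula for $g$.

If $\tor_2\neq0$, then $J_++J_-$ is singular along the divisors $D_i$. If $\tor_2=0$, the symmetry of $\Hess\tau$ and the anti-symmetry of $C$ and $F$ give $\Omega(T^{0,1}_+,T^{0,1}_-)=0$. Then $2g=\Omega(\cdot,(J_++J_-)\cdot)$. Since $\Omega$ is smooth on $M$, this identity holds everywhere, and $J_++J_-$ is invertible.
\end{proof}

\emph{Remark}. For $\tor_2=0$ we recover Wang's triples $(\tau,C,F)$, up to sign conventions. In general \eqref{posfix} puts no condition on $\partial_1\partial_2\tau$, so the GK structure need not be a product.

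\begin{corollary}
Let $(g,J_+,J_-)$ be a torus-invariant GK structure such that $(M,J_+)$ is a smooth complete toric variety. If this variety is not a product of two toric varieties of positive dimension, then $(g,J_+,J_-)$ or $(g,J_+,-J_-)$ is of symplectic type.
\end{corollary}
\begin{proof}
The fan of $(M,J_+)$ is the normal fan of $\Delta_1\times\Delta_2$, so $\tor_1=0$ or $\tor_2=0$. Reversing the sign of $J_-$ reverses every $\epsilon_l^-$, and so interchanges $\tor_1$ and $\tor_2$.
\end{proof}

Let $\tor_2=0$, and put $\phi=\Hess\tau$ for a symplectic potential $\tau$. Then \eqref{posfix} is equivalent to Wang's condition that $\mathrm I+\frac14(\phi^{-1/2}F\phi^{-1/2})^2$ be positive-definite on the closed polytope. He conjectured in \cite[\S~6]{W2} that positivity on $\mathring\Delta$ suffices, and proved this for $n=2$. It is false for every $n\geq3$.

\begin{example}
Take the Fubini--Study potential $\tau=\frac12\sum_{a=0}^3x_a\log x_a$ of $\C P^3$, where $x_0=1-x_1-x_2-x_3$. Let $F$ be the cross product with $c=\sqrt3\,(1,1,1)$. The eigenvalues of $\phi^{-1/2}F\phi^{-1/2}$ are $0$ and $\pm\ii\lambda$, where $\lambda^2=c^T\phi c/\det\phi$. We have
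\[\det\phi=\frac1{8x_0x_1x_2x_3},\qquad c^T\phi c=\frac32\Big(\frac1{x_1}+\frac1{x_2}+\frac1{x_3}+\frac9{x_0}\Big).\]
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $x_1,x_2,x_3$. Using $e_2\leq e_1^2/3$ and $e_3\leq e_1^3/27$, we get
\[\lambda^2/4=3(1-e_1)e_2+27e_3\leq e_1^2 .\]
So $\lambda^2/4<1$ throughout $\mathring\Delta$, whereas $\lambda^2/4=1$ at the boundary point $(\frac13,\frac13,\frac13)$. The interior condition holds and the closed one fails. For $n>3$, take the product with $\C P^{n-3}$.
\end{example}

\section{Explicit examples without fixed points}\label{ex}
Let $(P,Q)$ be a polar pair. Suppose that the normals of $P$ at each point are part of a basis of a lattice $\Lambda_P\subset V^*$, and that the same holds for $Q$ and a lattice $\Lambda_Q\subset V$. The two lattices need not be dual. Take the $2k$-torus with Lie algebra $V\oplus V^*$ and lattice $\Lambda_Q\oplus\Lambda_P$. Then $\bar P$ and the vectors $a_i,b_j$ define a closed $3k$-manifold $Z=M(\bar P,\nu)$.

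\begin{proposition}\label{Z}
If $k$ is even, $Z$ carries an invariant GK structure. If $k$ is odd, $Z\times S^1$ does.
\end{proposition}
\begin{proof}
For even $k$ take $r=k/2$. Then $\C^r\oplus\C^r$ has signature $(k,k)$, so there is an anti-isometry $\sigma$ from it onto $V\oplus V^*$. The map $\rho=\mathrm{Id}+\sigma$ satisfies (D3). For odd $k$ take $r=(k+1)/2$, and split off a hyperbolic plane from $\C^r\oplus\C^r$. Map this plane onto the Lie algebra of $S^1$ with a null line as kernel, and treat its complement as before. In both cases apply Thm.~\ref{main}.
\end{proof}

\begin{example}
Let $P=[0,\infty)$ and $Q=(-\infty,0]$. Then $\bar P$ is an interval with coordinate $e^{-2p}$, and $Z=S^3$. The function $u$ with $u'=\frac12\log(1-e^{-2p})$ is a potential, and we obtain GK structures on the Hopf surface $S^3\times S^1$.
\end{example}

H.~S.~Oh \cite{Oh} proved the following. If a closed simply connected 6-manifold has an effective smooth $T^4$-action, its orbit space is a polygon with $d+4$ vertices for some $d\geq0$, and the manifold is diffeomorphic to
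\begin{align*}
Z_d&=\#d(S^2\times S^4)\,\#(d+1)(S^3\times S^3)&&\text{if it is spin},\\
Z_d'&=(S^2\tilde\times S^4)\,\#(d-1)(S^2\times S^4)\,\#(d+1)(S^3\times S^3)&&\text{otherwise}.
\end{align*}
Here $S^2\tilde\times S^4$ is the nontrivial linear $S^4$-bundle over $S^2$. None of these manifolds is symplectic, since all products of classes in $H^2$ vanish.

\begin{theorem}\label{six}
Each of the manifolds $Z_d$ $(d\geq0)$ and $Z_d'$ $(d\geq1)$ carries a GK structure with $[H]\neq0$, invariant under a maximal $T^4$-action.
\end{theorem}
\begin{proof}
Let $V^*=\R^2$ and $\Lambda_P=\Z^2$. Put $b_j=(1,j)$ for $0\leq j\leq d$, and let $b_{d+1}$ be either $(1,d+1)$ or $(0,1)$. Let $P$ be an unbounded polygon whose edges have the consecutive inward normals $b_0,\dots,b_{d+1}$. Any two consecutive normals form a basis of $\Z^2$. Let $Q=-\cone(b_0,b_{d+1})$, with inward normals $a_1\perp b_0$ and $a_2\perp b_{d+1}$, and put $\Lambda_Q=\Z a_1\oplus\Z a_2$.

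This is a polar pair with $\la a_1,b_{d+1}\ra\neq0$. By Prop.~\ref{Z} and Thm.~\ref{main}, $Z$ is a GK 6-manifold with $[H]\neq0$. The polygon $\bar P$ has the $d+4$ vertices
\[\{a_1,a_2\},\quad\{a_1,b_0\},\quad\{a_2,b_{d+1}\},\quad\{b_j,b_{j+1}\}\quad(0\leq j\leq d).\]
The manifold $Z$ is simply connected, because the normals generate $\Lambda=\Lambda_Q\oplus\Lambda_P$.

The spin structures on $\mathring P\times T^4$ are indexed by the homomorphisms $\varepsilon:\Lambda\to\Z/2$, with $\varepsilon=0$ given by the invariant framing. Such a structure extends across $D_l$ exactly when $\varepsilon(\nu_l)=1$. So $Z$ is spin if and only if some $\varepsilon$ takes the value $1$ on all the normals. For $b_{d+1}=(1,d+1)$ there is such an $\varepsilon$, given on $\Lambda_P$ by the first coordinate. For $b_{d+1}=(0,1)$ and $d\geq1$ there is none, since $b_1=b_0+b_{d+1}$. By Oh's theorem, $Z$ is $Z_d$ in the first case and $Z_d'$ in the second.
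\end{proof}

\section{Appendix}
We list three standard facts about a polyhedron $Q=\{q:m_i(q)\geq0\}$ with inward normals $a_i$. For the first two see \cite{Sc}.

\textbf{Fact I}. $\rec Q=\{q:\la a_i,q\ra\geq0\text{ for all }i\}$, and the polar of this cone is $-\cone(a_i)$. Every polyhedral cone is the polar of its polar.

\textbf{Fact II}. Every polyhedron is the sum of a compact polytope and its recession cone. Moreover $\cone(a_i)$ is the union of the cones $\cone(a_I)$, where $I$ runs over the sets of facets of $Q$ with a common point.

\textbf{Fact III}. Let $Q$ be simple, let $R>0$, and put $\tau_R=\frac12\sum m_i\log m_i+\frac R2|q|^2$. Then $\nabla\tau_R:\mathring Q\to V$ extends to a diffeomorphism $Q\to\bar V$.
\begin{proof}
Near a point of the open face with index set $I$, the map $\nabla\tau_R-\frac12\sum_Ia_i\log m_i$ is smooth. So $\nabla\tau_R$ extends smoothly into the chart $I$, and $t_i$ pulls back to a positive multiple of $m_i$. On the open face, the extension is the gradient of the restriction of $\tau_R$, with values in $V/\spn(a_I)$. This restriction has positive Hessian, grows quadratically, and has inward derivative $-\infty$ at the boundary of the face. Its gradient is therefore a diffeomorphism onto $V/\spn(a_I)$. So the extension is a bijective local diffeomorphism.
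\end{proof}

\end{document}
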